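\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\sF}{\mathcal F}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sC}{\mathcal C}
\newcommand{\sL}{\mathcal L}
\newcommand{\Cl}{\mathrm{Cl}^+}
\newcommand{\ep}{\varepsilon}
\newcommand{\kro}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Modular invariants and the geodesic flow]
{Modular invariants for real quadratic fields and the geodesic flow}
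\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen and Duke found asymptotic formulas, uniform in $m$ and in the
discriminant, for the integrals of the modular functions $j_m$ over the
geodesics and surfaces attached to a real quadratic field. We give a short
proof of their formulas, with a slightly smaller error term. The pole of $j$ is
removed by subtracting a derivative along the geodesic flow, and the
equidistribution of closed geodesics is applied to what remains. No sums of
Kloosterman sums have to be estimated, and subconvexity of Burgess strength is
enough.
\end{abstract}

\maketitle

\section{Introduction}

The integrals of the $j$-function along closed geodesics are real quadratic
counterparts of singular moduli. This paper gives a short proof of the
asymptotic formulas that Andersen and Duke \cite{AD} established for sums of
these integrals. We first recall the imaginary quadratic case, which suggests
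the method.

Let $\Gamma=\mathrm{PSL}_2(\Z)$, let $\sF$ be its standard fundamental domain in
the upper half-plane $\HH$, and write $z=x+iy$ and $q=e(z)=e^{2\pi iz}$. For
$m\geq1$ let $j_m$ be the polynomial in $j$ with $j_m=q^{-m}+O(q)$, so that
$j_1=j-744$. Consider the values of $j_1$ at the CM points in $\sF$ of a
fundamental discriminant $D<0$, and delete the polar term $q^{-1}$ at the points
with $y>1$. Duke \cite{Du06} showed that the average of the resulting numbers
tends to $-24$ as $D\to-\infty$. The reason is that CM points are
equidistributed \cite{Du88}, and that $j_1$ has mean value $-24$ once its pole
is cut off.

Now let $D>1$ be a fundamental discriminant, and let $\Cl_D$ be the narrow class
group of $\mathbb Q(\sqrt D)$, of order $h(D)$. Represent $A\in\Cl_D$ by an
ideal $w\Z+\Z$, where $w$ exceeds its conjugate $w^\sigma$. The geodesic from
$w^\sigma$ to $w$ projects to a closed geodesic $\sC_A$ in
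$\Gamma\backslash\HH$. Its length is $2\log\ep_D$, where $\ep_D>1$ is the least
unit of norm $+1$. Duke, Imamo\=glu and T\'oth \cite{DIT11} conjectured that the
average of $j_1$ over these geodesics also tends to $-24$, this time with
nothing deleted. Proofs were given by Duke, Friedlander and Iwaniec
\cite{DFI12} for odd $D$ and by Masri \cite{Ma} in general.

Andersen and Duke extended this to all $m$, and to twists by the genus character
$\chi_d$ of a factorization $D=dd'$ into fundamental discriminants (among which
we count $1$). Their error term is $O(m^{8/9}D^{13/27}(mD)^\ep)$. Since
$\frac78<\frac89$ and $\frac{23}{48}<\frac{13}{27}$, the following statement
contains \cite[Theorem~1.1]{AD}. Here $\sigma_s(m)=\sum_{n\mid m}n^s$, and
throughout the paper implied constants depend at most on $\ep$.

\begin{theorem}\label{thm:cycle}
Let $D=dd'>1$ be a fundamental discriminant, where $d,d'$ are positive
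fundamental discriminants. Put $\delta=1$ if $\chi_d$ is trivial, that is, if
$d\in\{1,D\}$, and put $\delta=0$ otherwise. For all $m\geq1$,
\[
\sum_{A\in\Cl_D}\chi_d(A)\int_{\sC_A}j_m(z)\frac{|dz|}{y}
=-24\,\delta\,\sigma_1(m)\cdot2h(D)\log\ep_D
+O\big(m^{\frac78}D^{\frac{23}{48}}(mD)^\ep\big).
\]
\end{theorem}

If $d$ and $d'$ are negative the sum on the left vanishes. In that case one
integrates instead over the surfaces bounded by $\sC_A$ that were constructed in
\cite{DIT16}. We use the regularization in the corrected version of \cite{AD},
which incorporates corrections due to Kalia and Kumar. It is given by the
function
\begin{equation}\label{eq:nu}
\nu_A(z)=\frac1{2\pi i}\int_{\sC_A}\frac{dj(\tau)}{j(z)-j(\tau)}
\end{equation}
of \cite{DIT18}, which vanishes near the cusp. Let $\omega_{-3}=3$,
$\omega_{-4}=2$, and $\omega_d=1$ for $d<-4$. The next statement contains
\cite[Theorem~1.2]{AD}.

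\begin{theorem}\label{thm:surface}
Let $D=dd'$ be a fundamental discriminant, where $d,d'$ are negative fundamental
discriminants. For all $m\geq1$,
\[
\frac1{4\pi}\sum_{A\in\Cl_D}\chi_d(A)\int_\sF j_m(z)\nu_A(z)\frac{dxdy}{y^2}
=-24\sigma_1(m)\frac{h(d)h(d')}{\omega_d\omega_{d'}}
+O\big(m^{\frac78}D^{\frac{23}{48}}(mD)^\ep\big).
\]
\end{theorem}

In \cite{AD} both sums are converted, by means of Poincar\'e series, into series
of Kloosterman sums of half-integral weight. To estimate these, the authors
develop a Kuznetsov formula for the Kohnen plus space, a mean value bound for
coefficients of Maass forms, and an extension to even discriminants of Young's
Weyl-type cubic moment bound \cite{Yo}. We bypass all of these steps. In
particular, we neither use nor reprove their bound for sums of Kloosterman sums.

We work on the unit tangent bundle $M$ of $\Gamma\backslash\HH$ and make two
observations. First, $j_m$ is a Hecke translate of $j_1$, and Hecke operators
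commute with the geodesic flow, so only the pole $q^{-1}$ needs attention.
Second, $q^{-1}$ has an explicit primitive along the flow that is bounded, with
all its derivatives, at bounded height (Lemma~\ref{lem:primitive}). We can
therefore replace $j_1$ by a fixed bounded, piecewise smooth function without
changing any cycle integral. After Stokes' theorem the surface integrals are
treated in the same way. It then remains to apply the following effective form
of Duke's theorem \cite{Du88}.

Write $(z,\theta)$ for the unit tangent vector $ye^{i\theta}$ at $z$. Let
$\|F\|$ and $\av(F)$ be the $L^2$-norm and the mean value of a function on $M$
for the measure $dx\,dy\,d\theta/(2\pi y^2)$. The Casimir and Hecke operators
are
\begin{equation}\label{eq:ops}
\Omega=-y^2(\partial_x^2+\partial_y^2)+2y\,\partial_x\partial_\theta,
\qquad
T_mF(z,\theta)=\sum_{ac=m}\ \sum_{b\bmod c}F\Big(\frac{az+b}{c},\theta\Big).
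\end{equation}
Call $F\in C^\infty(M)$ \emph{tame} if $\partial_\theta^a\Omega^bF$ is bounded
for all $a,b\geq0$. We lift each $\sC_A$ to $M$ and put
\[
\Tr_{d,d'}(F)=\sum_{A\in\Cl_D}\chi_d(A)\int_{\sC_A}F\,\frac{|dz|}{y}.
\]
The definition for nonfundamental $D$ is \eqref{eq:trace} below.

\begin{theorem}\label{thm:equi}
Let $d,d'$ be discriminants such that $d$ is fundamental and $D=dd'$ is positive
and not a square. For every tame $F$, every integer $m\geq1$ and every real
$N\geq1$,
\[
\Tr_{d,d'}(T_mF)-\sigma_1(m)\av(F)\Tr_{d,d'}(1)
\ll m^{\frac58}D^{\frac7{16}+\ep}
\big(N^{\frac12}\|\Omega^2F\|+N^{-\frac12}\|\partial_\theta\Omega^2F\|\big).
\]
\end{theorem}

The proof uses the customary inputs for Duke's theorem, which are stated in
Section~\ref{sec:background}. They are the formulas expressing periods of Hecke
eigenforms through $L$-values, together with standard bounds for those values
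and for Hecke eigenvalues. For subconvexity, the bounds of Burgess and of Blomer
and Harcos \cite{BH} suffice.

\begin{remark}
The plan of separating the pole and using equidistribution for the rest is that
of \cite{Du06} and \cite{Ma}. Our primitive is an exponential integral, and
such integrals were used by Bruinier, Funke and Imamo\=glu \cite{BFI} to
regularize periods over infinite geodesics. The use of Stokes' theorem for the
surface integrals goes back to \cite{DIT16,DIT18}. The reduction to vectors of
lowest weight in Section~\ref{sec:eigen} is a known device; see Zelditch
\cite{Ze} and Luo, Rudnick and Sarnak \cite[\S3]{LRS}.
\end{remark}

Section~\ref{sec:flow} deduces Theorems~\ref{thm:cycle} and~\ref{thm:surface},
and their extension to all nonsquare discriminants, from
Theorem~\ref{thm:equi}. Section~\ref{sec:background} collects the results that
we quote. Section~\ref{sec:eigen} bounds the traces of eigenfunctions, and
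Section~\ref{sec:proof} proves Theorem~\ref{thm:equi}.

\section{Geometric invariants and the geodesic flow}\label{sec:flow}

From now on $D=dd'$ is as in Theorem~\ref{thm:equi}. Let $\sQ_D$ be the set of
integral binary quadratic forms $Q=[a,b,c]$ of discriminant $D$, primitive or
not. Let $\sC_Q$ be the geodesic from $(-b-\sqrt D)/2a$ to $(-b+\sqrt D)/2a$,
taken modulo the stabilizer of $Q$ in $\Gamma$, and define $\nu_Q$ as in
\eqref{eq:nu}. Put $\chi_d(Q)=\kro dn$ if $Q$ represents an integer $n$ prime to
$d$, and $\chi_d(Q)=0$ if it represents no such integer. Then
\begin{equation}\label{eq:trace}
\Tr_{d,d'}(F)=\sum_{Q\in\Gamma\backslash\sQ_D}\chi_d(Q)
\int_{\sC_Q}F\,\frac{|dz|}{y}.
\end{equation}
For fundamental $D$ this agrees with the earlier definition, by the usual
correspondence between forms and ideals. Let $H(n)$ denote the Hurwitz class
number.

\begin{theorem}\label{thm:general}
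Let $m\geq1$. If $d>0$, then
\[
\Tr_{d,d'}(j_m)=-24\sigma_1(m)\Tr_{d,d'}(1)
+O\big(m^{\frac78}D^{\frac{23}{48}}(mD)^\ep\big).
\]
If $d<0$, then
\[
\frac1{4\pi}\sum_{Q\in\Gamma\backslash\sQ_D}\chi_d(Q)
\int_\sF j_m\nu_Q\frac{dxdy}{y^2}
=-24\sigma_1(m)H(|d|)H(|d'|)+O\big(m^{\frac78}D^{\frac{23}{48}}(mD)^\ep\big).
\]
\end{theorem}

This contains \cite[Theorem~2.1]{AD}; we have written the main terms so that
they account for the imprimitive forms. For fundamental $D$ we have
$\Tr_{d,d'}(1)=2\delta h(D)\log\ep_D$ in the first case, and
$H(|d|)=h(d)/\omega_d$ and $H(|d'|)=h(d')/\omega_{d'}$ in the second. So
Theorems~\ref{thm:cycle} and~\ref{thm:surface} are special cases.

Let $E_2=1-24q-\cdots$, and let $E_2^*=E_2-3/(\pi y)$ be the modular Eisenstein
series of weight~$2$. We need two classical facts, which are recalled after
Proposition~\ref{prop:periods}:
\begin{equation}\label{eq:mass}
\Tr_{1,D}(1)\ll D^{\frac12+\ep},\qquad
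\sum_{Q\in\Gamma\backslash\sQ_D}\chi_d(Q)\int_{\sC_Q}E_2^*\,dz
=12H(|d|)H(|d'|)\quad(d<0).
\end{equation}

We begin by putting the two cases of Theorem~\ref{thm:general} into the same
form. Let $J=j_1+24$ and $j'=q\,dj/dq$, and note that
$T_mJ=j_m+24\sigma_1(m)$. Define two functions on $M$ by
\[
\Phi_0=J,\qquad \Phi_1=\tfrac\pi3\,ye^{i\theta}\,(JE_2^*+j').
\]
Since $JE_2=q^{-1}+O(q)$ and $j'=-q^{-1}+O(q)$, both have expansions of the
shape
\begin{equation}\label{eq:Phi}
\Phi_\kappa=(-e^{i\theta})^\kappa
\Big(q^{-1}+24+\sum_{n\geq1}(b_{\kappa,n}+c_{\kappa,n}y)q^n\Big),
\qquad\kappa\in\{0,1\}.
\end{equation}

\begin{lemma}\label{lem:stokes}
For $Q\in\sQ_D$ and $m\geq1$ we have
\[
\int_\sF\nu_Q\frac{dxdy}{y^2}=\frac\pi3\int_{\sC_Q}E_2^*\,dz,
\qquad
\int_\sF(T_mJ)\,\nu_Q\frac{dxdy}{y^2}=\int_{\sC_Q}T_m\Phi_1\,\frac{|dz|}{y}.
\]
Moreover, the integral of $J\,dxdy/y^2$ over $\sF\cap\{y\leq Y\}$ equals $-24/Y$
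for $Y>1$.
\end{lemma}

\begin{proof}
The function $j$ identifies $\Gamma\backslash\HH$ with $\C$, and $-\nu_Q(z)$ is
the winding number of $j(\sC_Q)$ about $j(z)$. The curve $\sC_Q$ cuts $\sF$ into
finitely many geodesic polygons. Weighted by $-\nu_Q$, they form a compactly
supported chain whose boundary in $\Gamma\backslash\HH$ is $\sC_Q$. By Stokes'
theorem,
\[
\int_{\sC_Q}\alpha=-\int_\sF\nu_Q\,d\alpha
\]
for every smooth $\Gamma$-invariant one-form $\alpha$ on $\HH$.

If $f$ and $g$ are holomorphic on $\HH$ and modular of weights $0$ and $2$, then
$\alpha=\frac\pi3(fE_2^*+g)\,dz$ is invariant and
$d\alpha=-f\,dx\wedge dy/y^2$. The choice $(f,g)=(1,0)$ gives the first
identity. For $(f,g)=(J,j')$, the value of $\alpha$ on the vector $(z,\theta)$
is $\Phi_1(z,\theta)$. Summing the pullbacks of this form under the isometries
$z\mapsto(az+b)/c$ in \eqref{eq:ops} gives an invariant form, which yields the
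second identity. Finally, apply Stokes' theorem to the same $\alpha$ on
$\sF\cap\{y\leq Y\}$. Equivalent sides cancel, and by \eqref{eq:Phi} the top
side leaves $\int_{-1/2+iY}^{1/2+iY}\alpha=-24/Y$.
\end{proof}

By this lemma and \eqref{eq:mass}, Theorem~\ref{thm:general} follows from the
estimate
\begin{equation}\label{eq:goal}
\Tr_{d,d'}(T_m\Phi_\kappa)\ll m^{\frac78}D^{\frac{23}{48}}(mD)^\ep,
\qquad\kappa\in\{0,1\}.
\end{equation}
The key to \eqref{eq:goal} is the next lemma, in which
\[
X=y\cos\theta\,\partial_x+y\sin\theta\,\partial_y-\cos\theta\,\partial_\theta
\]
is differentiation along the geodesic flow.

\begin{lemma}\label{lem:primitive}
For $\kappa\in\{0,1\}$ there is a smooth function
$U_\kappa=e(-x)u_\kappa(y,\theta)$ on the set $\cos\theta\neq0$ such that
\[
XU_\kappa=(-e^{i\theta})^\kappa q^{-1}.
\]
The function $u_\kappa$ and each of its partial derivatives are bounded on
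$\{2\leq y\leq3,\ \cos\theta\neq0\}$.
\end{lemma}

\begin{proof}
The geodesic through $(z,\theta)$ runs from $w_-$ to $w_+$, where
$w_\pm=x+y(\sin\theta\pm1)/\cos\theta$. Put
\[
p_\pm=\frac{i}{z-w_\pm}=\frac{1\mp\sin\theta\mp i\cos\theta}{2y}.
\]
The vertical ray descending from $z$ crosses the real axis strictly between
$w_-$ and $w_+$, and $e(-\tau)$ decays exponentially along it. So we may define
\begin{equation}\label{eq:I}
I_\pm=\int_{z-i\infty}^z\frac{e(-\tau)}{\tau-w_\pm}\,d\tau=e(-z)K(p_\pm),
\qquad
K(p)=\int_0^\infty\frac{p\,e^{-2\pi u}}{1-pu}\,du.
\end{equation}
Along the flow the endpoints $w_\pm$ are constant and $z$ has velocity
$ye^{i\theta}$. Hence
\[
XI_\pm=\frac{ye^{i\theta}}{z-w_\pm}\,e(-z)=-\tfrac12(ie^{i\theta}\pm1)\,q^{-1},
\]
and we take $U_0=I_--I_+$ and $U_1=-i(I_++I_-)$.

The functions $p_\pm$ do not depend on $x$, and they are smooth in $(y,\theta)$
even where $\cos\theta=0$. On the set in question they satisfy $|p|\leq1$,
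$\re p\geq0$ and $\im p\neq0$. It thus suffices to bound $K$ and its derivatives
for such $p$. If $\im p>0$, the pole $u=1/p$ lies in the lower half-plane, so we
may turn the path in \eqref{eq:I} to the ray $\arg u=\pi/4$. On that ray
$\pi/4\leq\arg(pu)\leq3\pi/4$, whence $|1-pu|\geq1/\sqrt2$. Differentiating
under the integral sign gives the required bounds. If $\im p<0$, use the ray
$\arg u=-\pi/4$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Fix a smooth nondecreasing function $\psi(y)$ that equals $0$ for $y\leq2$ and
$1$ for $y\geq3$. Two points of height greater than $1$ can be
$\Gamma$-equivalent only by a translation. So a function of $(z,\theta)$ that
has period $1$ in $x$ and vanishes for $y\leq2$ defines a function on $M$,
supported in the cusp. With this convention put
\[
B=\Phi_\kappa-\psi(y)(-e^{i\theta})^\kappa q^{-1},
\qquad V=y\psi'(y)\sin\theta\,U_\kappa .
\]
Lemma~\ref{lem:primitive} gives
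\begin{equation}\label{eq:cohom}
\Phi_\kappa=B-V+X(\psi U_\kappa).
\end{equation}
By \eqref{eq:Phi}, $B$ is tame. It has mean zero: for $\kappa=0$ by the last
part of Lemma~\ref{lem:stokes}, and for $\kappa=1$ because of the factor
$e^{i\theta}$.

Every lift to $\HH$ of $\sC_Q$, or of one of its Hecke translates, has
irrational endpoints and so is nowhere vertical. Thus $T_m(\psi U_\kappa)$ is a
smooth function on the closed curve $\sC_Q$, and its derivative
$XT_m(\psi U_\kappa)=T_mX(\psi U_\kappa)$ integrates to zero. Therefore
\[
\Tr_{d,d'}(T_m\Phi_\kappa)=\Tr_{d,d'}\big(T_m(B-V)\big).
\]

It remains to smooth $V$ near $\cos\theta=0$. Fix a smooth function
$0\leq\eta\leq1$ that is supported on $[-1,1]$ and equals $1$ on
$[-\frac12,\frac12]$. For $N\geq1$ let
\[
F=B-\big(1-\eta(N\cos\theta)\big)V,\qquad G=\psi'(y)\,\eta(N\cos\theta).
\]
Both functions are tame, and $|B-V-F|\ll G$. Since $T_m$ preserves inequalities
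and $|\chi_d|\leq1$, we obtain
\begin{equation}\label{eq:smooth}
\Tr_{d,d'}(T_m\Phi_\kappa)=\Tr_{d,d'}(T_mF)+O\big(\Tr_{1,D}(T_mG)\big).
\end{equation}
We have $\av(G)\ll1/N$. Also $\av(F)=0$, because $V$ depends on $x$ only through
the factor $e(-x)$.

The functions $F-B$ and $G$ are supported in $2\leq y\leq3$. Take a fixed
partial derivative of either one, of order $b$ in $\theta$. By
Lemma~\ref{lem:primitive} it is $O(N^b)$ on the set $|\cos\theta|\leq1/N$, which
has measure $O(1/N)$, and it is $O(1)$ elsewhere. As $\Omega$ has order only
\emph{one} in $\theta$, it follows that
\[
\|\Omega^2F\|+\|\Omega^2G\|\ll N^{\frac32},\qquad
\|\partial_\theta\Omega^2F\|+\|\partial_\theta\Omega^2G\|\ll N^{\frac52}.
\]
Apply Theorem~\ref{thm:equi} to both terms of \eqref{eq:smooth}, and use
\eqref{eq:mass}. The result is
\begin{equation}\label{eq:balance}
\Tr_{d,d'}(T_m\Phi_\kappa)\ll
\sigma_1(m)D^{\frac12+\ep}N^{-1}+m^{\frac58}D^{\frac7{16}+\ep}N^2 .
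\end{equation}
Taking $N=m^{1/8}D^{1/48}$ gives \eqref{eq:goal}.
\end{proof}

\section{Background}\label{sec:background}

Everything in this section is known. For the spectral theory see
\cite[\S4]{DFI02}.

A function on $M$ has \emph{weight $2n$} if it is $e^{in\theta}$ times a
function of $z$. We have
\[
X=R+\bar R,\qquad
R=e^{i\theta}\big(y\partial_z-\tfrac12\partial_\theta\big),\qquad
\bar R=e^{-i\theta}\big(y\partial_{\bar z}-\tfrac12\partial_\theta\big).
\]
The Maass operators $R$ and $\bar R$ raise and lower the weight by $2$, and they
commute with $\Omega$ and $T_m$. The adjoint of $R$ is $-\bar R$, and
\begin{equation}\label{eq:RR}
-4\bar RR=\Omega+n(n+1)\quad\text{in weight }2n.
\end{equation}

Let $E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\im\gamma z)^s$. The
letter $\varphi$ will denote a Hecke eigenform of one of three types, always
with $a(1)=1$.
\begin{itemize}
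\item[(M)] An even or odd Maass cusp form
$\varphi=2\sqrt y\sum_{n\neq0}a(n)K_{it}(2\pi|n|y)e(nx)$. The parameter $t$ is
real, since $\Gamma$ has no exceptional eigenvalues.
\item[(E)] An Eisenstein series $\varphi=\pi^{-s}\Gamma(s)\zeta(2s)E(z,s)$ with
$s=\frac12+it$ and $t\neq0$ real. Here $a(n)=n^{it}\sigma_{-2it}(n)$.
\item[(H)] $\varphi=(ye^{i\theta})^kg(z)$, where
$g=\sum_{n\geq1}a(n)n^{k-1/2}q^n$ is a holomorphic cusp form of weight
$2k\geq12$. Here $\bar R\varphi=0$.
\end{itemize}
For types (M) and (E) put $k=0$ and $\lambda=\frac14+t^2$, and for type (H) put
$\lambda=k(1-k)$. Then $\Omega\varphi=\lambda\varphi$. We write
$r=|\lambda|^{1/2}\geq\frac12$. The number of cusp forms $\varphi$ with
$r\leq Y$ is $O(Y^2)$. By the bounds of Deligne and of Kim and Sarnak \cite{KS},
\begin{equation}\label{eq:hecke}
T_m\varphi=\sqrt m\,a(m)\varphi,\qquad
|a(m)|\leq\sigma_0(m)m^{\frac7{64}}\ll m^{\frac18}.
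\end{equation}

Put $c_\varphi=\|\varphi\|$ for cusp forms and
$c_\varphi=\pi^{-s}\Gamma(s)\zeta(2s)$ for type (E). The bound
$L(1,\mathrm{sym}^2\varphi)\gg r^{-\ep}$ of Hoffstein and Lockhart \cite{HL} and
the bound $|\zeta(1+2it)|\gg r^{-\ep}$ say that
\begin{equation}\label{eq:norms}
|c_\varphi|^2\gg r^{-\ep}\times
\begin{cases}
e^{-\pi|t|}&\text{for types (M), (E)},\\
(4\pi)^{-2k}\Gamma(2k)&\text{for type (H)}.
\end{cases}
\end{equation}
For $n\geq k$ define $v_n=v_{\varphi,n}$, of weight $2n$, by
\begin{equation}\label{eq:vn}
v_k=\varphi/c_\varphi,\qquad 2Rv_n=\beta_nv_{n+1},\qquad
\beta_n=\sqrt{\lambda+n(n+1)}>0.
\end{equation}
Fix $n\geq0$. The $v_n$ of types (M) and (H) form an orthonormal basis for the
cuspidal functions of weight $2n$. Those of type (E) are the Eisenstein series
of weight $2n$, up to factors of modulus one. Write $\int d\varphi$ for the sum
over cusp forms with $k\leq n$ plus the integral
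$\frac1{4\pi}\int_{-\infty}^\infty dt$ over type (E). The spectral theorem
states that, for tame $F$ of weight $2n$,
\begin{equation}\label{eq:spectral}
F=\av(F)+\int\langle F,v_n\rangle v_n\,d\varphi,\qquad
\int\lambda^4|\langle F,v_n\rangle|^2\,d\varphi=\|\Omega^2F\|^2,
\end{equation}
where the expansion converges absolutely and locally uniformly.

We turn to $L$-functions. Let $\Delta=\Delta_0\ell^2$ be a discriminant, with
$\Delta_0$ fundamental, and let $\chi=\kro{\Delta_0}{\cdot}$. With
$L(s,\varphi\times\chi)=\sum_{n\geq1}a(n)\chi(n)n^{-s}$, put
\begin{align*}
L_\Delta(s)&=L(s,\chi)\sum_{n\mid\ell}\mu(n)\chi(n)n^{-s}\sigma_{1-2s}(\ell/n),\\
\sL_\Delta(\varphi)&=L(\tfrac12,\varphi\times\chi)
\Big(\sum_{n\mid\ell}\mu(n)\chi(n)n^{-\frac12}a(\ell/n)\Big)^2 .
\end{align*}
For type (E) we have $\sL_\Delta(\varphi)=|L_\Delta(\frac12+it)|^2$. For cusp
forms, Blomer and Harcos \cite[Theorem~2]{BH} proved that
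\[
L(\tfrac12,\varphi\times\chi)\ll
\big(r^3|\Delta_0|^{\frac38}+r^{\frac72}|\Delta_0|^{\frac14}\big)
(r|\Delta_0|)^\ep .
\]
The first term dominates when $r\leq|\Delta_0|^{1/4}$, and for larger $r$ the
convexity bound $(r|\Delta_0|)^{1/2+\ep}$ is smaller than that term. For type
(E) we have Burgess's bound $L(\frac12+it,\chi)\ll r|\Delta_0|^{3/16+\ep}$
\cite[Theorem~12.9]{IK}. By \eqref{eq:hecke} the squared sum in $\sL_\Delta$ is
$O(\ell^{1/4+\ep})$. So for all three types
\begin{equation}\label{eq:burgess}
\sL_\Delta(\varphi)\ll r^3|\Delta|^{\frac38}(r|\Delta|)^\ep .
\end{equation}

Finally we state the period formulas. From here on $\Tr=\Tr_{d,d'}$, and
$\kappa\in\{0,1\}$ is determined by $(-1)^\kappa=\sgn d$. Note that
$\int_{\sC_Q}Rf\,|dz|/y=\int_{\sC_Q}\partial_zf\,dz$ when $f$ has weight $0$.

\begin{proposition}\label{prop:periods}
\textup{(i)} As meromorphic functions of $s$,
\[
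\Tr\big((iR)^\kappa E(\cdot,s)\big)
=D^{\frac s2}\,\frac{\Gamma(\frac{s+\kappa}2)^2}{\Gamma(s)\zeta(2s)}\,
L_d(s)L_{d'}(s).
\]
\textup{(ii)} If $\varphi$ is of type \textup{(E)}, or even of type
\textup{(M)}, then
\[
|\Tr(R^\kappa\varphi)|^2=\pi^{-1}\sqrt D\,
\big|\Gamma(\tfrac14+\tfrac\kappa2+\tfrac{it}2)\big|^4
\sL_d(\varphi)\sL_{d'}(\varphi).
\]
\textup{(iii)} If $\varphi$ is of type \textup{(H)} and
$k\equiv\kappa\pmod 2$, then
\[
|\Tr(\varphi)|^2=(2\pi)^{-2k}\Gamma(k)^2\sqrt D\,
\sL_d(\varphi)\sL_{d'}(\varphi).
\]
\end{proposition}

Here is how these statements appear in the literature. For fundamental $D$, part
(i) is Hecke's formula; see \cite[Theorem~3]{DIT16}. In general, unfolding
writes the left side for $\re s>1$ as
$D^{s/2}\Gamma(\frac{s+\kappa}2)^2/\Gamma(s)$ times
\[
\sum_{a\geq1}a^{-s}\sum_{\substack{b\bmod 2a\\ b^2\equiv D\,(4a)}}
\chi_d\big(\big[a,b,\tfrac{b^2-D}{4a}\big]\big)
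=\frac{L_d(s)L_{d'}(s)}{\zeta(2s)}.
\]
This evaluation is the case $m=0$ of \cite[Proposition~1]{DIT11} combined with
\cite[Lemma~4]{DIT11}. Part (i) contains part (ii) for type (E).

For type (M), let $b(\Delta)$ be the coefficients of the form of weight
$\frac12$ and norm one that corresponds to $\varphi$. Then (ii) results from
\begin{align*}
\Tr((iR)^\kappa\varphi)
&=12\sqrt\pi\,D^{\frac34}\|\varphi\|^2\,b(d')\overline{b(d)},\\
12\pi|\Delta|\,|b(\Delta)|^2\|\varphi\|^2
&=\big|\Gamma(\tfrac12-\tfrac{\sgn\Delta}4+\tfrac{it}2)\big|^2
\sL_\Delta(\varphi).
\end{align*}
The first identity is the extension of the Katok--Sarnak formula in
\cite[Proposition~6]{DIT16}. The second is the formula of Baruch and Mao
\cite{BM}; see \cite[Theorem~1.1]{An} for this normalization. In the same way,
with $b(\Delta)$ now the $|\Delta|$-th coefficient in weight $k+\frac12$, part
(iii) results from the formulas
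\[
|\Tr(\varphi)|=2^{-k}D^{\frac{1-k}2}\|\varphi\|^2|b(d)b(d')|,\qquad
|b(\Delta)|^2\|\varphi\|^2
=\pi^{-k}\Gamma(k)|\Delta|^{k-\frac12}\sL_\Delta(\varphi)
\]
of Kohnen \cite[Theorem~3]{Ko} and Kohnen and Zagier \cite[Theorem~1]{KZ}. In
both cases the formula for $|b(\Delta)|^2$ is published for fundamental
$\Delta$. The sum over $n\mid\ell$ in $\sL_\Delta$ is Shimura's relation between
$b(\Delta_0\ell^2)$ and $b(\Delta_0)$.

The facts \eqref{eq:mass} come from letting $s\to1$ in (i). The residue of
$E(z,s)$ is $3/\pi$, so for $d>0$
\[
\Tr(1)=2\sqrt D\,\Res_{s=1}L_d(s)L_{d'}(s).
\]
This is $O(D^{1/2+\ep})$, and it vanishes unless $d=1$ or $d'$ is a square. For
$d<0$, use $i\partial_zE(z,s)\to\frac12E_2^*(z)$ and the class number formula
$L_\Delta(1)=\pi H(|\Delta|)/\sqrt{|\Delta|}$ for $\Delta<0$.

\section{An estimate for traces of eigenfunctions}\label{sec:eigen}

Proposition~\ref{prop:periods} concerns only vectors of lowest weight. The
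invariance of $\Tr$ under the geodesic flow shows that these have the largest
traces.

\begin{proposition}\label{prop:eigen}
Uniformly in $\varphi$ and $n\geq k$, we have
$|\Tr(v_n)|^2\ll D^{\frac78}r^{\frac{11}2}(Dr)^\ep$.
\end{proposition}

\begin{proof}
By \eqref{eq:RR} and \eqref{eq:vn} we have $2\bar Rv_{n+1}=-\beta_nv_n$, and
hence
\[
2Xv_n=\beta_nv_{n+1}-\beta_{n-1}v_{n-1}\qquad(n>k).
\]
Since $\Tr(Xv_n)=0$ and $\beta_{n-1}<\beta_n$, it follows that
$|\Tr(v_{n+1})|\leq|\Tr(v_{n-1})|$. So we need only consider $n=k$ and $n=k+1$.
For type (H) we have $2Xv_k=\beta_kv_{k+1}$, which gives $\Tr(v_{k+1})=0$.

Two symmetries remove the remaining cases that are not covered by
Proposition~\ref{prop:periods}. The map $Q\mapsto-Q$ multiplies $\chi_d$ by
$\sgn d$ and moves $\sC_Q$ by $\theta\mapsto\theta+\pi$. Hence $\Tr(v_n)=0$
unless $n\equiv\kappa\pmod2$. The map $[a,b,c]\mapsto[a,-b,c]$ preserves
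$\chi_d$ and moves $\sC_Q$ by $\iota(z,\theta)=(-\bar z,-\theta)$. Hence
$\Tr(F\circ\iota)=\Tr(F)$. If $\varphi$ is an odd Maass form, then
$\varphi\circ\iota=-\varphi$ and $(R\varphi)\circ\iota=\bar R\varphi$. Thus
$\Tr(\varphi)=0$ and $2\Tr(R\varphi)=\Tr(X\varphi)=0$.

We are left with $v=v_\kappa=(2/r)^\kappa R^\kappa\varphi/c_\varphi$ in the
situation of Proposition~\ref{prop:periods}(ii), and with
$v=v_k=\varphi/c_\varphi$ in that of (iii). Stirling's formula gives
\[
\big|\Gamma(\tfrac14+\tfrac\kappa2+\tfrac{it}2)\big|^4
\ll r^{2\kappa-1}e^{-\pi|t|},\qquad
\frac{4^k\Gamma(k)^2}{\Gamma(2k)}\ll r^{-\frac12}
\]
in the respective cases. By \eqref{eq:norms}, in both cases
\begin{equation}\label{eq:lowest}
|\Tr(v)|^2\ll\sqrt D\,r^{-\frac12+\ep}\,|\sL_d(\varphi)\sL_{d'}(\varphi)|.
\end{equation}
Now apply \eqref{eq:burgess}.
\end{proof}

\section{Proof of Theorem~\ref{thm:equi}}\label{sec:proof}

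Suppose first that $F$ has weight $2n\geq0$. The functional $\Tr\circ T_m$ is a
compactly supported measure, so it may be applied term by term to
\eqref{eq:spectral}. By \eqref{eq:hecke} and the Cauchy--Schwarz inequality,
\begin{align*}
\Tr(T_mF)-\sigma_1(m)\av(F)\Tr(1)
&=\sqrt m\int a(m)\langle F,v_n\rangle\Tr(v_n)\,d\varphi\\
&\ll m^{\frac58}\|\Omega^2F\|
\Big(\int r^{-8}|\Tr(v_n)|^2\,d\varphi\Big)^{\frac12}.
\end{align*}
By Proposition~\ref{prop:eigen} the last integral is
$\ll D^{7/8+\ep}\int r^{-5/2+\ep}d\varphi$. This is $O(D^{7/8+\ep})$, because
the set $r\leq Y$ has measure $O(Y^2)$. Therefore, uniformly in $n$,
\begin{equation}\label{eq:oneweight}
\Tr(T_mF)-\sigma_1(m)\av(F)\Tr(1)\ll m^{\frac58}D^{\frac7{16}+\ep}\|\Omega^2F\|.
\end{equation}
Complex conjugation gives the same bound for $n<0$.

A general tame $F$ has a locally uniformly convergent Fourier series
$\sum_{n\in\Z}F_n$ in $\theta$, where $F_n$ is tame of weight $2n$. By the
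Cauchy--Schwarz inequality and Parseval's identity,
\begin{align*}
\sum_n\|\Omega^2F_n\|
&\leq\Big(\sum_n\frac1{N^2+n^2}\Big)^{\frac12}
\Big(\sum_n(N^2+n^2)\|\Omega^2F_n\|^2\Big)^{\frac12}\\
&\ll N^{\frac12}\|\Omega^2F\|+N^{-\frac12}\|\partial_\theta\Omega^2F\|.
\end{align*}
Summing \eqref{eq:oneweight} over the $F_n$ proves Theorem~\ref{thm:equi}, and
with it Theorems~\ref{thm:cycle}, \ref{thm:surface} and~\ref{thm:general}. \qed

\begin{remark}
A stronger subconvexity bound improves the result with no further work. For odd
$D$, Young's estimates \cite{Yo} replace the right side of \eqref{eq:burgess} by
$(r|\Delta|)^{1/3+\ep}$. Then \eqref{eq:lowest} gives
$|\Tr(v_n)|^2\ll D^{5/6}r^{1/6}(Dr)^\ep$, so Theorem~\ref{thm:equi} holds with
$\Omega$ and $D^{5/12}$ in place of $\Omega^2$ and $D^{7/16}$. The last term of
\eqref{eq:balance} becomes $m^{5/8}D^{5/12+\ep}N$. Choosing
$N=m^{3/16}D^{1/24}$ gives the error term $O(m^{13/16}D^{11/24}(mD)^\ep)$ in
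Theorem~\ref{thm:general} for odd $D$.
\end{remark}

\end{document}
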